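\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hs}{H^{\sharp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the bulk-edge correspondence\\
for two-dimensional topological insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\Z_2$ bulk index of a two-dimensional, time-reversal invariant insulator equals the parity of the number of its pairs of edge states. We give a short proof of this theorem of Graf and Porta under its original hypotheses. An absorbing potential on the boundary site provides an explicit frame of decaying solutions, whose transition matrix is a reflection matrix. A linear interpolation of the absorbing potential turns that matrix into a function of the edge Hamiltonian, from which the edge index is read off. No reduction to generic Hamiltonians is needed. The same argument covers quantum Hall systems.
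\end{abstract}

\section{Introduction}

A two-dimensional insulator with fermionic \emph{time-reversal symmetry} belongs to one of two phases \cite{KM}. They can be told apart in the bulk, by a $\Z_2$ index, or at an edge, by the parity of the number of Kramers pairs of states at the Fermi energy. The agreement of the two criteria is the \emph{bulk-edge correspondence}. Graf and Porta \cite{GP} proved it for lattice Hamiltonians which need only be periodic along the edge. Their bulk index is that of a vector bundle, formed by the solutions of the Schr\"odinger equation which decay in one direction.

Their proof fixes a frame of that bundle by its values at the edge. Such a frame is singular wherever an edge state has the Fermi energy, and most of the work goes into these singularities. The Hamiltonian is perturbed so as to make them generic, a second frame is glued in near each of them, and the resulting winding is computed from a Casoratian identity and a matrix expansion.

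In this paper we prove the same theorem (\cite{GP}, Thm.~5.4) with a frame that has no singularities. It is given by the resolvent of the edge Hamiltonian with an \emph{absorbing potential} on the first site. The potential can then be exchanged for any other one that acts on the edge states, because such potentials form a convex set. If it is chosen to be a function of the edge Hamiltonian, all operators commute and the index is computed from the edge eigenvalues alone.

Section~\ref{sec:setting} describes the Hamiltonians and outlines the argument. Section~\ref{sec:bundles} recalls the index of a bundle. The theorem is stated and proved in Section~\ref{sec:bec}, and its quantum Hall version in Section~\ref{sec:hall}. Three short lemmas used on the way are proved in Section~\ref{sec:proofs}. We take definitions from \cite{GP}, but rely on none of its results. Its further theorems, on Bloch bundles and on Levinson's theorem, are not treated here.

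Several other proofs of the correspondence are known. For doubly periodic systems it is obtained in \cite{Ha} from quaternionic $K$-theory and the cobordism invariance of the index, and in \cite{BS} from a $\Z_2$ index theorem for Callias-type operators. In \cite{F} it is proved for disordered systems, with both indices defined through Fredholm operators. For periodic Hall systems, \cite{HZ} counts the zeros of a boundary determinant on the bundle of decaying solutions, and handles degenerate crossings by a local factorization.

The ingredients of our argument have precedents. The closest are \cite{ASV}, where edge indices are expressed by the Cayley transform of the boundary Green matrix (see Remark~\ref{rem:cayley}), and \cite{ST}, where such a transform is shown to represent the exponential map of $K$-theory in the complex case; see also \cite{BKR}. Reflection matrices were related to topological indices in \cite{BGO, MMB, FHA}, and Eq.~(\ref{R}) below is a form of the Mahaux--Weidenm\"uller formula \cite{MW}. Counting eigenvalue crossings by a unitary function of the Hamiltonian is the method of \cite{KRS, BLP} and of (\cite{GP}, Remark~5.3). What we add is the use of the frame (\ref{frame}) together with the interpolation (\ref{Ws}). They link the bulk index of \cite{GP} to the edge spectrum without $K$-theory and without any local analysis of the bundle.

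\section{Setting and results}\label{sec:setting}

\subsection{The Schr\"odinger operators}

Let $k\in S^1=\mathbb{R}/2\pi\Z$ be the momentum along the edge and $\N=\{1,2,\ldots\}$.

\begin{defi}[Bulk and edge Hamiltonians]\label{def:ham}
The bulk Hamiltonian acts on $\ell^2(\Z;\C^N)$ by
\begin{equation}\label{ham}
(H(k)\psi)_n=A(k)\psi_{n-1}+A(k)^*\psi_{n+1}+V_n(k)\psi_n\;.
\end{equation}
The matrices $A(k)\in\GL(N)$ and $V_n(k)=V_n(k)^*$ are bounded and $C^1$ in $k$, uniformly in $n$. The edge Hamiltonian $\Hs(k)$ acts on $\ell^2(\N;\C^N)$ by the same formula, with $\psi_0=0$ and with a potential $V^\sharp_n(k)$ of the same kind. For some $n_0\ge0$ we require $V_n^\sharp=V_n$, $(n>n_0)$.
\end{defi}

Since $A(k)$ is invertible, the Schr\"odinger equation is a recursion which can be solved in both directions from any two consecutive values.

\begin{defi}[Time-reversal symmetry]\label{def:trs}
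There is an antiunitary map $\Theta$ on $\C^N$ with $\Theta^2=-1$ which, acting site by site, satisfies
\[
\Theta H(k)\Theta^{-1}=H(-k)\;,\qquad \Theta\Hs(k)\Theta^{-1}=\Hs(-k)\;.
\]
\end{defi}

A finite-dimensional $\Theta$-invariant space has an orthonormal basis of the form $\Theta e_1,e_1,\Theta e_2,e_2,\ldots$, as seen by using $\Theta e\perp e$ and passing to orthogonal complements. Its dimension is thus even (\emph{Kramers degeneracy}). In particular so is $N$.

The Fermi energy $\mu$ is assumed to lie in a bulk gap,
\begin{equation}\label{gap}
\mu\notin\sigma(H(k))\;,\qquad(k\in S^1)\;.
\end{equation}
By compactness there is an interval $I=[\mu-\delta,\mu+\delta]$, $(\delta>0)$ disjoint from all these spectra.

\subsection{The main result in brief}\label{sec:brief}

Let $\gamma$ be a reflection symmetric contour through $\mu$ surrounding the spectrum below $\mu$. We parametrize it as $z(t)$, $(-1\le t\le1)$ with
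\[
z(-t)=\overline{z(t)}\;,\qquad z(\pm1)=\mu\;,\qquad \Im z(t)>0\quad(0<t<1)\;.
\]
As in \cite{GP}, the real point $z(0)$ lies below the spectra of all $H(k)$ and $\Hs(k)$. (The condition on $\Hs$ can be dropped, see Remark~\ref{rem:contour}.) Let
\begin{equation}\label{E}
E_{t,k}=\{\psi:\Z\to\C^N\mid H(k)\psi=z(t)\psi,\ \psi\text{ is square summable at }+\infty\}\;,
\end{equation}
regarded as a subspace of $\C^{2N}$ through $\psi\mapsto(\psi_0,\psi_1)$. We will see that these spaces form a bundle over the torus $\T=\gamma\times S^1$. Its index is the \emph{bulk index} $\I$. The \emph{edge index} $\I^\sharp$ is the parity of the number of eigenvalues of $\Hs(k)$ crossing $\mu$ as $k$ runs from $0$ to $\pi$.

To compare them we consider, for suitable $W(k)\ge0$ of finite rank, the operators
\[
R_W=(\Hs-\mu+iW)(\Hs-\mu-iW)^{-1}\;.
\]
They have an index $\I(R_W)=\pm1$, too. The proof consists of the three equalities
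\begin{equation}\label{chain}
\I=\I(R_P)=\I(R_{g(\Hs)})=\I^\sharp\;,
\end{equation}
where $P$ projects onto the site $n=1$ and $g$ is a bump function at $\mu$.

\section{Time-reversal invariant bundles}\label{sec:bundles}

We recall the indices of (\cite{GP}, Sect.~4) in a form suited to our purpose. The two lemmas of this section are proved in Section~\ref{sec:proofs}.

\subsection{The index of Kramers families}

For even $r$, let $\mathcal{G}_r$ be the set of bounded invertible operators $T$, on $\C^N$ or on $\ell^2(\N;\C^N)$, with $\rank(T-1)\le r$. It carries the norm topology, and on $\C^N$ we have $\mathcal{G}_N=\GL(N)$. Any $T\in\mathcal{G}_r$ has at most $r$ eigenvalues $\lambda\ne1$, counted with algebraic multiplicity. We complete them by ones to a list of length $r$. Let $Z(T)$ be the unordered list of their phases $\lambda/|\lambda|$, and $d(T)$ the product of these phases. We say that $T$ has the \emph{Kramers property} if $\Theta T\Theta^{-1}=T^{-1}$.

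\begin{lemma}\label{lem:pairs}
The function $d$ is continuous on $\mathcal{G}_r$. If $T$ has the Kramers property, then $Z(T)$ splits into pairs of equal entries. The product $p(T)$ of one entry from each pair is continuous on the set of such $T$, and $p(T)^2=d(T)$.
\end{lemma}

A \emph{Kramers family} is a continuous map $T:[0,\pi]\to\mathcal{G}_r$ for which $T(0)$ and $T(\pi)$ have the Kramers property.

\begin{defi}[Index of a family]\label{def:ind}
Let $q(k)$ be the continuous square root of $d(T(k))$ with $q(0)=p(T(0))$. The index $\I(T)=\pm1$ is defined by
\[
q(\pi)=\I(T)\,p(T(\pi))\;.
\]
\end{defi}

The index depends only on the eigenvalues different from $1$, and in particular not on $r$. It is constant along homotopies of Kramers families, since $q(\pi)$ and $p(T(\pi))$ then vary continuously.

This way of writing the index is modelled on \cite{FK}. In \cite{GP} the path $Z(T(k))$ is closed by a path of paired lists, and the index is $(-1)^w$, where $w$ is the winding number of the product of the entries. The two definitions agree. Indeed, $\I(T)p$ continues $q$ along the added path, so that the square root comes back multiplied by $\I(T)$; and that factor is $(-1)^w$.

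\subsection{The index of time-reversal invariant bundles}

Let $E$ be a bundle of rank $N$ over $\T$ with antilinear maps $\Theta:E_{t,k}\to E_{-t,-k}$, $\Theta^2=-1$. Cutting $\T$ along the Fermi line $z=\mu$ gives the cylinder $\dot\T=[-1,1]\times S^1$. A \emph{frame} is a family of isomorphisms $\Psi(t,k):\C^N\to E_{t,k}$ which is continuous on $\dot\T$. It is \emph{invariant} if
\begin{equation}\label{inv}
\Theta\Psi(t,k)=\Psi(-t,-k)\Theta\;.
\end{equation}
Its \emph{transition matrix} $T(k)\in\GL(N)$ is defined by
\begin{equation}\label{trans}
\Psi(1,k)=\Psi(-1,k)T(k)\;.
\end{equation}
Written in a basis $\Theta e_1,e_1,\Theta e_2,e_2,\ldots$ of $\C^N$, these are the time-reversal invariant sections and the transition matrices of \cite{GP}.

\begin{lemma}\label{lem:indep}
The transition matrix of an invariant frame is a Kramers family on $[0,\pi]$. Its index is the same for all invariant frames.
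\end{lemma}

\begin{defi}[Index of a bundle]
We write $\I(E)=\I(T)$ for this common value.
\end{defi}

No general existence result for invariant frames will be needed, since we shall exhibit one.

\section{The bulk-edge correspondence}\label{sec:bec}

\begin{defi}[Bulk index]
$\I=\I(E)$, where $E$ has the fibers (\ref{E}).
\end{defi}

The spectrum of $\Hs(k)$ in $I$ consists of finitely many eigenvalues, see Lemma~\ref{lem:abs}~(i) below. Let
\[
m(k)=\dim\ker(\Hs(k)-\mu)\;.
\]
For $k$ near a given $k_*$, the eigenvalues near $\mu$ are given by $m(k_*)$ branches $\e_j(k)$ of class $C^1$ with $\e_j(k_*)=\mu$ (\cite{Ka}, Thm.~II.6.8). Following \cite{GP}, the edge index is defined for $\mu$ chosen such that always $\e_j'(k_*)\ne0$; by Sard's theorem this holds for almost every energy in the gap. Then $m(k)\neq0$ for finitely many $k$ only. Any number of branches may cross at the same momentum. The numbers $m(0)$ and $m(\pi)$ are even by Kramers degeneracy.

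\begin{defi}[Edge index]
$\I^\sharp=(-1)^{n^\sharp}$, where
\[
n^\sharp=\frac{m(0)}{2}+\sum_{0<k<\pi}m(k)+\frac{m(\pi)}{2}\;.
\]
\end{defi}

\begin{thm}[Bulk-edge correspondence \cite{GP}]\label{thm:main}
For Hamiltonians as in Defs.~\ref{def:ham} and \ref{def:trs} which satisfy the gap condition (\ref{gap}),
\[
\I=\I^\sharp\;.
\]
\end{thm}

We need some notation and one more lemma. Let $\iota:\C^N\to\ell^2(\N;\C^N)$ place a vector at the site $n=1$, and let
\[
P=\iota\iota^*\;,\qquad K(k)=\Hs(k)-\mu\;,\qquad g(x)=\max(\delta-|x-\mu|,0)\;.
\]
An \emph{absorber} at $k$ is an operator $W\ge0$ of finite rank such that $\langle\psi,W\psi\rangle>0$ for all non-zero $\psi\in\ker K(k)$. The absorbers at $k$ clearly form a convex set.

\begin{lemma}\label{lem:abs}
For each $k$, which we omit:
\begin{enumerate}
\item[(i)] The spectral projection of $\Hs$ for $I$ has rank at most $(n_0+1)N$.
\item[(ii)] $P$ and $g(\Hs)$ are absorbers.
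\item[(iii)] If $W$ is an absorber, then $K\pm iW$ are invertible.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:proofs}. By (iii), each absorber defines an invertible operator
\begin{equation}\label{R}
R_W=(K+iW)(K-iW)^{-1}=1+2iW(K-iW)^{-1}\;,
\end{equation}
and the range of $R_W-1$ is that of $W$. If $\Theta$ commutes with $K$ and $W$, then
\begin{equation}\label{RK}
\Theta R_W\Theta^{-1}=(K-iW)(K+iW)^{-1}=R_W^{-1}\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the three equalities (\ref{chain}) in turn.

\medskip\noindent
\emph{Step 1: A frame.} Let $E^\sharp_{t,k}$ be the space of those $\psi\in\ell^2(\N;\C^N)$ for which $(\Hs(k)-z(t))\psi$ vanishes at all sites $n\ge2$. We identify it with $E_{t,k}$ by keeping $\psi_n$ for $n>n_0$ and computing the remaining values from the respective recursion. This bijection is linear, depends continuously on $(z(t),k)$, and commutes with $\Theta$. Consider
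\begin{equation}\label{frame}
D(t,k)=\Hs(k)-z(t)-itP\;,\qquad \Psi(t,k)=D(t,k)^{-1}\iota\;.
\end{equation}
The inverse exists on all of $\dot\T$. For $t=0$ this is by the choice of $z(0)$. For $t=\pm1$ it is by Lemma~\ref{lem:abs}, since $D(\pm1,k)=K(k)\mp iP$. Otherwise $t$ and $\Im z(t)$ have the same sign, whence
\[
|\langle\psi,D\psi\rangle|\ge|\Im\langle\psi,D\psi\rangle|\ge|\Im z(t)|\,\|\psi\|^2
\]
and both $D$ and $D^*$ are bounded below.

Since $\ran P=\ran\iota$, we have $\psi\in E^\sharp_{t,k}$ if and only if $D(t,k)\psi\in\ran\iota$. Thus $\Psi(t,k)$ is an isomorphism from $\C^N$ onto $E^\sharp_{t,k}$, and it is continuous on $\dot\T$. This shows that $E$ is a bundle of rank $N$ and that $\Psi$ is a frame. The frame is invariant because $\Theta D(t,k)\Theta^{-1}=D(-t,-k)$.

Equation~(\ref{trans}) reads $(K-iP)^{-1}\iota=(K+iP)^{-1}\iota T$, that is
\[
\iota T=R_P\,\iota\;.
\]
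As $R_P-1$ maps into $\ran\iota$, the operator $R_P$ is block triangular with diagonal blocks $T$ and $1$. So $T$ and $R_P$ have the same eigenvalues $\lambda\ne1$, with the same multiplicities, and $\I=\I(R_P)$.

\medskip\noindent
\emph{Step 2: Changing the absorber.} The operators
\begin{equation}\label{Ws}
W_s(k)=(1-s)P+s\,g(\Hs(k))\;,\qquad(0\le s\le1)
\end{equation}
are absorbers of rank at most $r=(n_0+2)N$, by Lemma~\ref{lem:abs} and convexity. They are norm continuous in $(s,k)$, and they commute with $\Theta$ at $k=0,\pi$. By (\ref{R}, \ref{RK}), $R_{W_s}$ is a homotopy of Kramers families in $\mathcal{G}_r$. Hence $\I(R_P)=\I(R_{g(\Hs)})$.

\medskip\noindent
\emph{Step 3: Counting.} The family $R=R_{g(\Hs)}$ is a function of the edge Hamiltonian,
\[
R(k)=\chi(\Hs(k))\;,\qquad \chi(x)=\frac{x-\mu+ig(x)}{x-\mu-ig(x)}\;.
\]
We have $\chi(\mu)=-1$, and elsewhere $\chi=h^2$ with
\[
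h(x)=\exp\Bigl(i\arctan\frac{g(x)}{x-\mu}\Bigr)\;.
\]
This function is continuous for $x\ne\mu$, equals $1$ outside $I$, and has the limits $h(\mu\pm0)=\pm i$. Let
\[
\rho(k)=\prod_{\e\ne\mu}h(\e)\;,
\]
where $\e$ runs over the repeated eigenvalues of $\Hs(k)$ in $I$. At $k=0,\pi$ these come in equal pairs. Therefore
\begin{equation}\label{dp}
d(R(k))=(-1)^{m(k)}\rho(k)^2\quad(k\in S^1)\;,\qquad
p(R(k))=(-1)^{m(k)/2}\rho(k)\quad(k=0,\pi)\;.
\end{equation}
Eigenvalues which stay away from $\mu$ contribute continuously to $\rho$; this includes those entering or leaving $I$, since they do so where $h=1$. A branch through $\mu$ at $k_*$ contributes a factor which tends to $\pm i\sgn\e_j'(k_*)$ as $k\to k_*\pm0$. Hence
\[
\rho(k_*\pm0)=(\pm i)^{\nu(k_*)}\rho(k_*)\;,\qquad \nu(k_*)=\sum_{j=1}^{m(k_*)}\sgn\e'_j(k_*)\;.
\]
So $\rho$ is continuous away from the crossings, and across $k_*$ it is multiplied by $(-1)^{\nu(k_*)}=(-1)^{m(k_*)}$. At $k_*=0,\pi$ we have $\nu(k_*)=0$: The eigenvalues at $k_*+\kappa$ and $k_*-\kappa$ are the same, so that as many branches increase as decrease. Thus $\rho$ is continuous at these two points.

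By (\ref{dp}), the square root $q$ of Def.~\ref{def:ind} equals $(-1)^{m(0)/2}\rho$ near $k=0$. The sign $q/\rho$ then changes by $(-1)^{m(k_*)}$ at each crossing $0<k_*<\pi$, and nowhere else. We arrive at
\[
q(\pi)=(-1)^{n^\sharp-m(\pi)/2}\rho(\pi)=(-1)^{n^\sharp}p(R(\pi))\;,
\]
which states that $\I(R)=\I^\sharp$.
\end{proof}

\begin{rem}\label{rem:contour}
Suppose that $z(0)$ is only known to lie below the bulk spectra. In the definitions of $E^\sharp_{t,k}$ and $D(t,k)$ we then replace $V^\sharp$ by $V+|t|(V^\sharp-V)$. At $t=0$ this gives the compression of $H(k)$ to the half-line, whose spectrum lies above $z(0)$. At $t=\pm1$ nothing changes. Step~1 thus applies as before and yields the same $T$. In particular the theorem holds for any contour admitted by the bulk Hamiltonian.
\end{rem}

\begin{rem}\label{rem:cayley}
If $m(k)=0$, the boundary Green matrix $G=\iota^*K^{-1}\iota$ exists. From $(K\pm iP)K^{-1}\iota=\iota(1\pm iG)$ we get $T=(1+iG)(1-iG)^{-1}$. Up to a sign and an inversion, this is the unitary matrix of \cite{ASV}.
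\end{rem}

\section{Quantum Hall systems}\label{sec:hall}

We now drop time-reversal symmetry. The bulk index $\mathcal{N}$ is the winding number of $\det T(k)$, $(k\in S^1)$, where $T$ is the transition matrix (\ref{trans}) of any frame of $E$. It is independent of the frame by the homotopy (\ref{Tt}) below. The edge index $\mathcal{N}^\sharp=-\sum_{k\in S^1}\nu(k)$ counts decreasing branches positively and increasing ones negatively.

\begin{thm}[\cite{GP}, Thm.~6.4]
For Hamiltonians as in Def.~\ref{def:ham} which satisfy (\ref{gap}), we have $\mathcal{N}=\mathcal{N}^\sharp$.
\end{thm}

\begin{proof}
The function $d$ and its continuity require neither $\Theta$ nor that $r$ be even. Steps 1 and 2, with all mention of $\Theta$ omitted, show that $\mathcal{N}$ is the winding number of $d(\chi(\Hs(k)))$. Away from the crossings this number has the argument $2\sum_\e\arctan\bigl(g(\e)/(\e-\mu)\bigr)$. The argument is periodic in $k$, and continuous except for a jump by $2\pi\nu(k_*)$ at each crossing $k_*$. The winding number is therefore $-\sum_{k}\nu(k)$.
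\end{proof}

\section{Bulk-edge correspondence: Proofs of the lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
The power sums of the $r$ numbers $\lambda-1$ are $\tr(T-1)^j$, $(j=1,\ldots,r)$. They are continuous on $\mathcal{G}_r$, because $|\tr Y|\le\|Y\|\rank Y$. By Newton's identities, the monic polynomial having these numbers as roots is continuous in $T$. Hence so are the unordered list of its roots, $Z(T)$, and $d(T)$.

If $T$ has the Kramers property, then
\[
\Theta(T-\lambda)\Theta^{-1}=-\bar\lambda\,T^{-1}(T-\bar\lambda^{-1})\;.
\]
So $\Theta$ maps the generalized eigenspace of $\lambda$ onto that of $\bar\lambda^{-1}$, a number with the same phase. The sum of the generalized eigenspaces with a given phase other than $1$ is thus $\Theta$-invariant, and has even dimension. The entry $1$ then also occurs an even number of times, since $r$ is even.

Finally, doubling each entry is a continuous injection on the compact space of unordered lists of $r/2$ phases. Its inverse is therefore continuous, and so is $p$.
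\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
The argument is that of (\cite{GP}, Lemmas 4.6 and 4.7). Applying $\Theta$ to (\ref{trans}) and using (\ref{inv}) gives $\Psi(-1,-k)=\Psi(1,-k)\Theta T(k)\Theta^{-1}$, that is
\[
\Theta T(k)\Theta^{-1}=T(-k)^{-1}\;.
\]
At $k=0,\pi$ this is the Kramers property. Any other invariant frame is of the form $\Psi M$, with $M:\dot\T\to\GL(N)$ continuous and $\Theta M(t,k)\Theta^{-1}=M(-t,-k)$. The matrices
\begin{equation}\label{Tt}
T_t(k)=M(-t,k)^{-1}T(k)M(t,k)\;,\qquad(0\le t\le1)
\end{equation}
again satisfy $\Theta T_t(k)\Theta^{-1}=T_t(-k)^{-1}$, and thus form a homotopy of Kramers families. At one end, $T_0(k)$ has the eigenvalues of $T(k)$. At the other, $T_1$ is the transition matrix of $\Psi M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
(i) Suppose that $\psi\ne0$ vanishes at the sites $1,\ldots,n_0+1$, and extend it by zero to $\Z$. Then $\Hs\psi=H\psi$, whence $\|K\psi\|>\delta\|\psi\|$ by the choice of $I$. On the spectral subspace of $\Hs$ for $I$ we have $\|K\psi\|\le\delta\|\psi\|$ instead. The map $\psi\mapsto(\psi_1,\ldots,\psi_{n_0+1})$ is therefore injective on that subspace.

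(ii) Both operators are non-negative and of finite rank, the second one by (i). Let $0\ne\psi\in\ker K$. Then $\psi_1\ne0$, since otherwise $\psi_0=\psi_1=0$ and the recursion would give $\psi=0$. Moreover $g(\Hs)\psi=\delta\psi$.

(iii) By (i), $K$ differs from an invertible operator by one of finite rank, and so does $K\pm iW$. By the Fredholm alternative it suffices to prove injectivity. If $(K\pm iW)\psi=0$, then the imaginary part of the inner product with $\psi$ gives $\langle\psi,W\psi\rangle=0$. Since $W\ge0$ we get $W\psi=0$, and hence $K\psi=0$. As $W$ is an absorber, $\psi=0$.
\end{proof}

\end{document}
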